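# Gauge Fixing and the Positivity of Group Averaging: Which groups are safe?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Convergent group averaging gives the only candidate for the physical inner product of a constrained system, but this candidate need not be positive. We ask whether a Faddeev–Popov gauge fixing, not assumed positive itself, removes the danger. For a connected Lie group, it does so for every system if and only if each non-compact simple factor of the gauge algebra is $so(n,1)$ or $su(n,1)$. For every other connected Lie group we construct a system with a strictly local gauge fixing and exactly one direction of negative norm. Both results are applied to the method of images.

## 1 Introduction

Dirac's treatment of gauge systems [1] says which states are physical, but it does not supply their inner product. Group averaging and refined algebraic quantization [2,3,4] fill this gap by integrating the kinematical inner product over the gauge group. Giulini and Marolf [5] showed that, when the integral converges well enough, no other choice is possible. Their theorem leaves open whether the result is positive, and Marolf's review [6] lists this among the outstanding problems. It also asks for a careful comparison with the Faddeev–Popov method, including the non-unimodular case.

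Convergence alone cannot settle the matter. By a theorem of Godement, sharpened by Valette [7], every non-amenable group carries a compactly supported positive definite function with negative integral. Louko [8] described an indefinite $SL(2,\mathbb R)$ example and asked whether this can happen in well-behaved systems.

The known positive results for non-amenable groups rely on a special form of the representation. They cover wave functions on a configuration space [5,9] and certain tensor products with a tempered factor [10]. Most recently, Marolf and Yu [11] proved positivity for free particles in de Sitter space when the total weight exceeds the convergence threshold. They also found convergent states of negative norm below that threshold.

Here the representation is arbitrary, and we take "well-behaved" to mean that the gauge can be fixed. A *gauge fixing* is a Hermitian operator that is localized in the gauge directions and whose gauge transforms integrate to the identity. The precise definition is in section 2. By the simple factors of a Lie group we mean those of its Lie algebra modulo the radical.

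**Theorem.** *Let $G$ be a connected Lie group, unimodular or not.*

*(I) Suppose that every non-compact simple factor is $so(n,1)$ or $su(n,1)$. Then group averaging is positive semi-definite for every unitary representation with a gauge fixing. It produces all continuous solutions of the constraints and is, up to scale, the unique rigging map. The same holds for every closed subgroup of $G$.*

*(II) Suppose that some non-compact simple factor is of any other type. Then $G$ has a unitary representation with a strictly local gauge fixing for which the averaged form has infinitely many positive directions and exactly one negative direction. This system has no nonzero rigging map.*

The factors in (II) are those with Kazhdan's property (T). Thus the de Sitter groups are safe, while $SO_0(d,2)$ with $d\ge3$ and $SL(3,\mathbb R)$ are not. Once the gauge can be fixed, the boundary of positivity is no longer amenability but the presence of a Kazhdan factor.

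We first set up the framework. We then prove the two halves of the theorem and turn to examples and open questions.

## 2 Review of group averaging and gauge fixing

Let $G$ be a second countable locally compact group and $U$ a continuous unitary representation on $\mathcal H_{kin}$. All Hilbert spaces are separable. As in [5,6], the right and left Haar measures are related by $d_Rg=\Delta(g)\,d_Lg$. The measure $d_0g=\Delta^{1/2}(g)\,d_Lg$ is invariant under inversion, and it obeys $d_0(hg)=\Delta^{1/2}(h)\,d_0g$ and $d_0(gh)=\Delta^{-1/2}(h)\,d_0g$. Substituting $g=yz^{-1}$ gives an identity that we use several times:

$$\int d_0g\int d_Ly\;F(y,g^{-1}y)=\int d_0y\int d_0z\;F(y,z). \tag{1}$$

The group averaging form is

$$(\phi,\psi)=\int d_0g\,\langle\phi,U(g)\psi\rangle . \tag{2}$$

Classically, one fixes a gauge with a function whose integral along each orbit is one, such as a smeared delta function of the gauge conditions times the Faddeev–Popov determinant. The corresponding operator is Hermitian, but the sign of the determinant and factor ordering may both spoil its positivity. We therefore do not require it to be positive.

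**Definition.** A *gauge fixing* is an operator $\chi=TJT^\dagger$, where $T:\mathcal K\to\mathcal H_{kin}$ is a bounded map from an auxiliary Hilbert space and $J$ is bounded and Hermitian on $\mathcal K$. With $a(g)=T^\dagger U(g)T$, we require

$$\int d_0g\,\|a(g)\|<\infty,\qquad \int d_Lg\;U(g)\chi U(g)^{-1}=1 . \tag{3}$$

The second integral is understood weakly. The gauge fixing is *strictly local* if $a$ has compact support.

The first condition makes the second integral converge. Indeed, for compactly supported continuous $F:G\to\mathcal K$, the Cauchy–Schwarz inequality gives

$$\Big\|\int d_Ly\,U(y)TF(y)\Big\|^2\le\int d_Lg\,\|a(g)\|\int d_Ly\,\|F(y)\|\,\|F(yg)\|\le\|F\|_2^2\int d_0g\,\|a(g)\| . \tag{4}$$

The adjoint map $V\phi(y)=T^\dagger U(y^{-1})\phi$ is thus bounded from $\mathcal H_{kin}$ to $L^2(G,d_Ly;\mathcal K)$. The second condition in (3) then reads

$$\langle\phi,\psi\rangle=\int d_Ly\,\langle V\phi(y),JV\psi(y)\rangle . \tag{5}$$

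A gauge fixing selects a space of test states, namely those localized relative to it:

$$\Phi=\Big\{\phi\in\mathcal H_{kin}:\ \|\phi\|_1:=\int d_0y\,\|V\phi(y)\|<\infty\Big\}.$$

This space contains $T\mathcal K$. It is invariant, with $\|U(g)\phi\|_1=\Delta^{1/2}(g)\|\phi\|_1$. It is dense because a vector orthogonal to all $U(g)T\mathcal K$ has $V\phi=0$ and vanishes by (5). All statements about a system with a gauge fixing refer to this $\Phi$.

A *solution of the constraints* is a linear functional $\ell$ on $\Phi$, continuous in $\|\cdot\|_1$, with $\ell(U(g)\psi)=\Delta^{1/2}(g)\ell(\psi)$. An *observable* is an operator that commutes with $U$ and, together with its adjoint, preserves $\Phi$. A *rigging map* is a positive semi-definite Hermitian form $B$ on $\Phi$ such that each $B(\phi,\cdot)$ is a solution and $B(\phi,O\psi)=B(O^\dagger\phi,\psi)$ for all observables $O$. These are the requirements of [5], with continuity made explicit.

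**Proposition 1.** *Given a gauge fixing, put $R\phi=\int d_0y\,V\phi(y)$ and $A=RT=\int d_0g\,a(g)$.*

*(a) The integral (2) converges absolutely on $\Phi$, and*

$$(\phi,\psi)=\langle R\phi,JR\psi\rangle,\qquad A=AJA . \tag{6}$$

*Every $\psi\in\Phi$ differs from $TJR\psi$ by a null state. Thus (2) is positive semi-definite if and only if $A\ge0$.*

*(b) Every solution of the constraints has the form $(\phi,\cdot)$ for some $\phi\in\Phi$.*

*(c) The form (2) has all properties of a rigging map except possibly positivity. Every rigging map is a real multiple of it.*

*Proof.* Apply (5) to $\phi$ and $U(g)\psi$, noting that $VU(g)\psi(y)=V\psi(g^{-1}y)$. Equation (1) then bounds the absolute integral in (2) by $\|J\|\,\|\phi\|_1\|\psi\|_1$ and gives the first formula in (6).

Directly from (2) we have $(Tu,\psi)=\langle u,R\psi\rangle$, so that $(Tu,Tv)=\langle u,Av\rangle$. Comparison with the first formula gives $A=AJA$. It also gives $(TJR\psi,\phi)=\langle JR\psi,R\phi\rangle=(\psi,\phi)$, which completes (a).

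For the remaining parts we must take a solution $\ell$ through an integral. Suppose that $\psi=\int d_Ly\,U(y)\alpha(y)$ weakly in $\mathcal H_{kin}$, where $\alpha:G\to\Phi$ is continuous in $\|\cdot\|_1$ and $\int d_0y\,\|\alpha(y)\|_1<\infty$. The corresponding integral for $V\psi$ converges absolutely in $L^1(G,d_0y;\mathcal K)$, so $\psi\in\Phi$. Extending $\ell$ to this $L^1$ space by the Hahn–Banach theorem, we find

$$\ell(\psi)=\int d_0y\;\ell(\alpha(y)). \tag{7}$$

By (5), any $\psi\in\Phi$ has this form with $\alpha=TJV\psi$. Hence $\ell(\psi)=\ell(TJR\psi)$. Writing $\ell\circ T=\langle u,\cdot\rangle$ gives $\ell(\psi)=(TJu,\psi)$, which is (b).

The first claim of (c) follows from the bound above and the transformation laws of $d_0g$. For the second we follow [5]. Given $\alpha,\beta\in\Phi$, set

$$O_{\alpha\beta}=\int d_Ly\;U(y)|\alpha\rangle\langle\beta|U(y)^{-1}.$$

This operator is bounded by the estimate (4), with $T$ replaced by $\alpha$ and by $\beta$. It commutes with $U$ and has adjoint $O_{\beta\alpha}$. By the preceding paragraph it preserves $\Phi$ and satisfies $\ell(O_{\alpha\beta}\psi)=(\beta,\psi)\,\ell(\alpha)$. A rigging map therefore obeys

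$$B(\phi,\alpha)\,(\beta,\psi)=(\phi,\alpha)\,B(\beta,\psi).$$

This proves proportionality if (2) is nonzero. If (2) vanishes, then $B=0$ by (b). ∎

Equation (6) is the Faddeev–Popov formula for the inner product. It is a version of the relation $\eta\kappa\eta=\eta$ between rigging maps and gauge-fixing maps emphasized by Held and Maxfield [12]. For non-unimodular groups, one need only normalize the gauge fixing with $d_Lg$ while averaging states with $d_0g$.

If $J\ge0$, positivity is evident from (6). The question is what happens for general $J$.

## 3 Which groups are safe?

### 3.1 When Gauge Fixing Suffices

Recall that a unitary representation is *tempered* if it is weakly contained in the left regular representation $\lambda$. Equivalently, it extends to the reduced group C\*-algebra. Consider the following condition on $G$.

> **(C)** For each compact $Q\subset G$ and each $\delta>0$, there are a unitary representation $\sigma$ and a unit vector $\xi$ such that $|1-\langle\xi,\sigma(g)\xi\rangle|<\delta$ on $Q$, and some tensor power $\sigma^{\otimes N}$ is tempered.

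**Proposition 2.** *If $G$ satisfies (C), then group averaging is positive semi-definite for every system with a gauge fixing.*

The idea is to couple the system to several copies of $\sigma$. With enough copies, positivity is automatic. The gauge fixing then provides a spectral gap that lets us remove the copies one at a time.

*Proof.* For any unitary representation $\rho$ of $G$, define the Hermitian operator

$$A_\rho=\int d_0g\;\rho(g)\otimes a(g).$$

The operator $A$ corresponds to the trivial representation. We proceed in three steps.

*First, $A_\rho\ge0$ when $\rho$ is tempered.* For compactly supported continuous $F:G\to\mathcal K$, equation (1) gives

$$\langle F,A_\lambda F\rangle=\Big\|\int d_0y\;U(y^{-1})TF(y)\Big\|^2\ge0 .$$

This is the standard computation of Rieffel [13]. Now take $u_1,\dots,u_n\in\mathcal K$ and form the matrix of $L^1(G,d_Lg)$ functions $f_{ij}(g)=\Delta^{1/2}(g)\langle u_i,a(g)u_j\rangle$. We have just shown that the operator matrix $(\lambda(f_{ij}))$ is positive. Since $\rho$ is a \*-homomorphism of the reduced algebra, $(\rho(f_{ij}))$ is positive as well. This says that $A_\rho$ is nonnegative on all vectors $\sum_i\xi_i\otimes u_i$, and such vectors are dense.

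*Second, the nonzero spectrum of every $A_\rho$ lies outside the interval $(-1/\|J\|,\,1/\|J\|)$.* The pair $1\otimes T$, $1\otimes J$ defines a gauge fixing for $\rho\otimes U$, so (6) gives

$$A_\rho=A_\rho(1\otimes J)A_\rho .$$

Taking expectation values in approximate eigenvectors shows that each spectral value $\mu$ obeys $|\mu|\le\|J\|\mu^2$. The gap is thus independent of $\rho$.

*Third, one factor of $\sigma$ can be removed.* Since $\|a\|$ is integrable, (C) lets us choose $\sigma$ and $\xi$ so that $\varphi(g)=\langle\xi,\sigma(g)\xi\rangle$ satisfies

$$c:=\int d_0g\,|1-\varphi(g)|\,\|a(g)\|<\frac1{\|J\|}.$$

Suppose that $A_{\sigma\otimes\rho}\ge0$. Its compression to vectors with first factor $\xi$ is $\int d_0g\,\varphi(g)\,\rho(g)\otimes a(g)$. This operator is nonnegative and lies within $c$ of $A_\rho$ in norm. Hence $A_\rho\ge-c$, and the gap forces $A_\rho\ge0$.

Now $A_{\sigma^{\otimes N}}\ge0$ by the first step. Applying the third step $N$ times gives $A\ge0$. ∎

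It remains to check (C) for the groups in part (I). Let $\bar G$ be the quotient of $G/\mathrm{Rad}(G)$ by its center. This is a product of centerless simple groups. By hypothesis, each non-compact factor is the identity component of the isometry group of a real or complex hyperbolic space.

In the unit ball model of either space, the suitably normalized distance obeys

$$\cosh^{-2t}d(\zeta,\zeta')=\frac{(1-|\zeta|^2)^t\,(1-|\zeta'|^2)^t}{|1-\langle\zeta,\zeta'\rangle|^{2t}} .$$

For $t>0$, the binomial series of $(1-\langle\zeta,\zeta'\rangle)^{-t}$ has positive coefficients, so it defines a positive definite kernel. Its product with its complex conjugate is again positive definite, and hence so is the kernel displayed. This fact is due to Faraut and Harzallah [14].

Thus $\varphi_t(g)=\prod_j\cosh^{-2t}d_j(o_j,g\,o_j)$, with one term for each non-compact factor, is a positive definite function on $\bar G$. Let $\sigma$ be the representation that it generates, with cyclic vector $\xi$. As $t\to0$, we have $\varphi_t\to1$ uniformly on compact sets.

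Matrix elements of $\sigma^{\otimes N}$ between vectors of the form $\sigma(g_1)\xi\otimes\cdots\otimes\sigma(g_N)\xi$ are bounded by a constant times $\exp(-2tN\sum_jd_j(o_j,g\,o_j))$. Volume grows only exponentially, so these are square integrable for large $N$. A square integrable continuous positive definite function is a matrix element of the regular representation [15, 13.8.6]. Since our vectors span a dense subspace, $\sigma^{\otimes N}$ is tempered for $\bar G$.

The kernel of $G\to\bar G$ is solvable and hence amenable, so $L^2(\bar G)$ is tempered as a representation of $G$. Temperedness also survives restriction to closed subgroups. For both facts, see [16, Appendices F and G]. Thus $G$ and its closed subgroups satisfy (C). Together with Propositions 1 and 2, this proves part (I).

### 3.2 When Gauge Fixing Fails

For a group with property (T), the trivial representation is isolated and cannot be approached in small steps. This does not yet produce a counterexample. It is easy to find a local kernel that is positive in the regular representation and negative in the trivial one. A gauge fixing requires in addition that the *inverse* kernel be localized. We now construct a kernel with both properties.

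Let $\Gamma$ be a discrete group with property (T). Choose a finite symmetric generating set, and let $\Lambda=\sum(1-\gamma)\in\mathbb R\Gamma$, where the sum runs over this set. Ozawa [17] proved that there are $\varepsilon>0$ and finitely many $c_i\in\mathbb R\Gamma$ such that

$$\Lambda^2-\varepsilon\Lambda=\sum_ic_i^\dagger c_i .$$

In any unitary representation, $\Lambda$ therefore vanishes on the invariant vectors and is at least $\varepsilon$ on their orthogonal complement.

Put $x=1-3\Lambda/\varepsilon$. Then $x=1$ on invariant vectors and $x\le-2$ on their complement. Let $b$ be the column with entries $1$ and $3c_i/\varepsilon$, and call its length $r$. Ozawa's identity becomes

$$w:=x(x+1)=1+b^\dagger b . \tag{8}$$

Next introduce a half-infinite chain. Let $s$ be the shift $e_n\mapsto e_{n+1}$ on $\ell^2(\mathbb N)$, and let $p$ project onto the end site $e_0$. Thus $s^\dagger s=1$, $ss^\dagger=1-p$ and $s^\dagger p=0$. These operators commute with $\Gamma$. Set

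$$D=1-s^\dagger,\qquad E=x-(x+1)s^\dagger,\qquad M=\begin{pmatrix}E^\dagger E-D^\dagger D&E^\dagger b^\dagger\\ bE&1+bb^\dagger\end{pmatrix}. \tag{9}$$

The Hermitian matrix $M$ is a finite sum of elements of $\Gamma$ with coefficients that are bounded operators on $\mathcal L=\ell^2(\mathbb N)\otimes\mathbb C^{1+r}$.

**Proposition 3.** *In every unitary representation of $\Gamma$, the operator $M$ is invertible, with*

$$M^{-1}=\begin{pmatrix}w-(x+1)^2p&-Y^\dagger b^\dagger\\ -bY&1+b(DD^\dagger-p)b^\dagger\end{pmatrix},\qquad Y=E(1-p)-p . \tag{10}$$

*In particular, $M^{-1}$ involves only finitely many elements of $\Gamma$. If the representation has no invariant vectors, $M$ is positive. In the trivial representation, its value $M_0$ has exactly one negative direction and infinitely many positive ones.*

*Proof.* Fix a unitary representation. Both $w$ and $k=1+bb^\dagger$ are at least $1$ and so are invertible, as is $x+1$. Note that $E$ commutes with $x$ and $w$. From (8) we have $kb=bw$, whence

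$$k^{-1}b=bw^{-1},\qquad b^\dagger k^{-1}b=1-w^{-1},\qquad k^{-1}=1-bw^{-1}b^\dagger .$$

Expanding the products and using $x^2+(x+1)^2=2w+1$ gives

$$E^\dagger E=wD^\dagger D+1-(x+1)p,\qquad EE^\dagger=wDD^\dagger+1 .$$

The Schur complement of the block $k$ in $M$ is therefore

$$\Sigma=E^\dagger E-D^\dagger D-E^\dagger(1-w^{-1})E=w^{-1}(1-p)-(x+1)^{-1}p . \tag{11}$$

Completing the square shows that $M$ is congruent to $\Sigma\oplus k$ by a bounded invertible map. If $x\le-2$, both terms in (11) are positive. In the trivial representation $x=1$ and $\Sigma=\tfrac12(1-p)-\tfrac12p$. This proves the claims about signs.

Equation (11) also gives $\Sigma^{-1}=w-(x+1)^2p$. The block inversion formula now reads

$$M^{-1}=\begin{pmatrix}\Sigma^{-1}&-\Sigma^{-1}E^\dagger w^{-1}b^\dagger\\ -bw^{-1}E\Sigma^{-1}&k^{-1}+bw^{-1}E\Sigma^{-1}E^\dagger w^{-1}b^\dagger\end{pmatrix}.$$

Since $Ep=xp$, we find

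$$w^{-1}E\Sigma^{-1}=Y,\qquad E\Sigma^{-1}E^\dagger=wEE^\dagger-w^2p=w+w^2(DD^\dagger-p).$$

All inverse powers of $w$ cancel on substitution, leaving (10). ∎

The chain plays the role of the Eilenberg swindle in algebra. The obstruction to a local inverse is passed from each site to the next and disappears at infinity. The negative direction remains at the end of the chain.

We now turn $M$ into a constrained system.

**Proposition 4.** *Suppose that there is a homomorphism from a discrete group $\Gamma$ with property (T) to $G$ whose image is not relatively compact. Then $G$ has a representation with a strictly local gauge fixing whose test states, modulo null states, form the space $\mathcal L$ with the indefinite form $M_0$.*

*Proof.* The group $G$ acts unitarily on $L^2(G,d_Ly)$ by the right translations $f(y)\mapsto\Delta^{-1/2}(h)f(yh)$. Let $\Gamma$ act through these. Matrix elements of this representation vanish at infinity on $G$, so $\Gamma$ has no invariant vectors. By Proposition 3, $M$ defines a positive invertible operator on $L^2(G,d_Ly;\mathcal L)$.

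Take $\mathcal H_{kin}$ to be this space with the equivalent inner product

$$\langle f,f'\rangle_{kin}=\langle f,Mf'\rangle_{L^2}.$$

Let $U$ act by left translations. These commute with $M$, so $U$ is unitary.

Choose a real, continuous, compactly supported function $\theta$ with $\int d_Lg\,\theta(g^{-1})^2=1$. As a multiplication operator it obeys $\int d_Lg\,U(g)\theta^2U(g)^{-1}=1$. Let $\mathcal K$ be two copies of $L^2(G,d_Ly;\mathcal L)$ with the ordinary inner product, and put

$$T(u,v)=\theta u+M^{-1}\theta v,\qquad J(u,v)=\tfrac12(v,u).$$

Then $T^\dagger f=(\theta Mf,\theta f)$, so that

$$\chi=\tfrac12\big(\theta^2+M^{-1}\theta^2M\big).$$

The gauge transforms of $\chi$ integrate to $1$. Both $M$ and $M^{-1}$ are finite sums of right translations with bounded coefficients, so $a(g)$ is bounded and compactly supported. This is a strictly local gauge fixing.

For the same reason, $\Phi$ contains every compactly supported $f$. For such a function put $\bar f=\int d_0y\,f(y)\in\mathcal L$. Right translations leave $\bar f$ unchanged, so $\overline{Mf}=M_0\bar f$. Equation (1) then gives

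$$(f,f')=\langle\bar f,M_0\bar f'\rangle .$$

Every element of $\mathcal L$ occurs as some $\bar f$. By Proposition 1(a), every test state is equivalent to one in $T\mathcal K$, and those are compactly supported. ∎

To prove part (II), let $G_1$ be a non-compact simple factor of $\bar G$ whose Lie algebra is neither $so(n,1)$ nor $su(n,1)$. Its universal cover $\tilde G_1$ has property (T) [16, Theorem 3.5.4]. By Borel's theorem [18], $G_1$ contains a lattice. The preimage $\Gamma$ of this lattice is a lattice in $\tilde G_1$, and so also has property (T) [16, Theorem 1.7.1].

Levi's theorem provides a homomorphism $\tilde G_1\to G$ lifting the covering map onto $G_1$. The image of $\Gamma$ in $G$ projects onto an infinite discrete subgroup of $\bar G$, so it is not relatively compact. Propositions 3 and 4 thus give the required system. No nonzero multiple of an indefinite form is positive, so Proposition 1(c) excludes any nonzero rigging map. This completes the proof of the theorem. ∎

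The representation in this example is as tame as one could wish, since $M^{1/2}$ identifies it with a multiple of the regular representation. With the usual compactly supported test states, that representation has positive group averaging. For these groups, then, two choices of $\Phi$ with strictly local gauge fixings can disagree about whether a physical Hilbert space exists.

### 3.3 The Method of Images

Gauge fixings of indefinite sign arise naturally for bosonic fields. Suppose that a countable group $\Gamma$ acts on a spacetime, and that one tries to define a state on the quotient by summing a two-point function over images. This is group averaging on the one-particle space, and the result need not be positive.

Let $\mathcal P$ be a Hilbert space of complex Cauchy data with a unitary action $U_0$ of $\Gamma$. Let $q$ be a bounded, invertible, invariant Hermitian operator representing $i$ times the symplectic form. We express locality by assuming a bounded cutoff $m$ such that $mU_0(\gamma)m=0$ for all but finitely many $\gamma$, and

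$$qm=m^\dagger q,\qquad \sum_\gamma U_0(\gamma)\,m^2\,U_0(\gamma)^{-1}=1\quad\text{(weakly)}.$$

For a lattice field, $m$ may be the restriction to a fundamental domain. For Klein–Gordon data in $H^{1/2}\oplus H^{-1/2}$, with $\Gamma$ acting properly, isometrically and cocompactly on a Cauchy surface, $m$ may be multiplication by a smooth bump function. Data on the quotient are represented by elements of $m\mathcal P$.

We consider invariant Gaussian states given by a bounded invariant Hermitian $W$ with $W\ge0$ and $W-q\ge0$. Such a state is pure when $Wq^{-1}W=W$ [19]. On $m\mathcal P$ define the image sum

$$W_\Gamma(f,f')=\sum_\gamma\langle f,WU_0(\gamma)f'\rangle,$$

and define $q_\Gamma$ in the same way. The sum is a state on the quotient when $W_\Gamma\ge0$ and $W_\Gamma-q_\Gamma\ge0$.

**Corollary.** *If $\Gamma$ satisfies (C), $W$ is pure, and $\sum_\gamma\|m^\dagger WU_0(\gamma)m\|<\infty$, then the image sum is a state. If $\Gamma$ is infinite and has property (T), there is a pure Gaussian lattice state with correlations of strictly finite range whose image sum is not positive.*

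*Proof.* Let $\kappa$ map $\mathcal P$ to the Hilbert space obtained from the form $W$, so that $\kappa^\dagger\kappa=W$ and $\kappa$ has dense range. Take $T=\kappa m$ and $J=q^{-1}$. The first condition in (3) is our summability hypothesis.

By locality, the gauge transforms of $\chi$ sum to $\kappa q^{-1}\kappa^\dagger$. Purity says that $\kappa^\dagger(\kappa q^{-1}\kappa^\dagger)\kappa=\kappa^\dagger\kappa$, so this sum is the identity. Proposition 2 now gives $W_\Gamma\ge0$. The pair $(W-q,-q)$ satisfies the same hypotheses, so $W_\Gamma-q_\Gamma\ge0$ as well.

For the second claim, take $\mathcal P=\ell^2(\Gamma;\mathcal L)\oplus\ell^2(\Gamma;\mathcal L)$ with $U_0$ acting by left translations. Let $m$ restrict to the identity element of $\Gamma$. With $M$ acting by right translations, set

$$q=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad W=\frac12\begin{pmatrix}M&1\\1&M^{-1}\end{pmatrix}.$$

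Since $M$ is positive, $W$ and $W-q$ are nonnegative, and direct multiplication gives $Wq^{-1}W=W$. The correlations have finite range by (9) and (10). The upper left block of $W_\Gamma$ is $M_0/2$, which is indefinite. ∎

By section 3.1, the first statement covers every discrete subgroup of $SO_0(n,1)$, and hence the fundamental groups of compact orientable hyperbolic universes. The state need have no symmetry beyond $\Gamma$.

Purity cannot be dropped. For any non-amenable $\Gamma$, take a finitely supported positive definite function with negative sum [7]. Adding a large multiple of its convolution operator to a lattice state $W$ of finite range gives a mixed state whose image sum is not positive.

### 3.4 Comparison with Other Results

Our theorem and that of Marolf and Yu [11] have different hypotheses. They treat tensor products of irreducible representations of the de Sitter group. Part (I) allows any representation and a much larger class of groups, but it assumes a gauge fixing. We do not claim that their Fock sectors admit one. Part (I) does imply that a negative-norm state of the de Sitter group, such as those they found, cannot lie in the test space of any gauge fixing.

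The idea of travelling from the trivial representation to the tempered ones is familiar from the theory of K-amenability [20]. When $G$ is discrete and K-amenable and $\mathcal K$ is finite dimensional, that theory already gives positivity. The negative spectral projection then has zero class in K-theory, and so has rank zero in the trivial representation. This counting argument says nothing when $\mathcal K$ is infinite dimensional, whereas the gap argument of section 3.1 does not depend on the dimension.

### 3.5 Remaining Issues

The example of section 3.2 has infinitely many physical states, and its construction uses the whole chain. We have not determined whether a discrete Kazhdan group can produce negative norms with finite dimensional $\mathcal K$. That question is closely related to the $L^2$-signature theorem [21].

The classification is complete for connected Lie groups, but not for all discrete groups. Those satisfying (C) are safe, and those containing an infinite Kazhdan subgroup are not. We have not decided the cases in between.

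Finally, the definition (3) requires the gauge-fixing operator to be bounded and its overlaps to be summable in norm. It would be useful to relax these conditions, and to find their analogue for constraints with structure functions. Part (II) shows what any such extension must respect: the existence of a gauge fixing, even a strictly local one, is not by itself a proof of positivity.
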